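# Sharp Lipschitz bounds for the time separation of class A spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M,g)$ be a compact vicious spacetime with globally hyperbolic Abelian cover. We prove that the time separation of the cover is Lipschitz and semiconvex, with constant $e^{C/\varepsilon}$, on the pairs whose displacement lies in the $\varepsilon$-interior of the stable time cone and has norm at least $C/\varepsilon$. No uniform viciousness is assumed. Both orders of magnitude are optimal in every dimension $n\ge4$. We also find the optimal lower bound for the stable time separation near the boundary of the cone, and bound the distance of maximal measures from the light cones.

## 1. Introduction

### Setting

A smooth, closed, connected spacetime $(M,g)$ is of *class A* if every point lies on a timelike loop and the Abelian cover $\overline M$ is globally hyperbolic. It is of *class A$_1$* if it is also *uniformly vicious*. This means that there is a continuous family of timelike loops, parametrized by a compact manifold, whose base point map is a surjective submersion onto $M$ [S3].

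Fix a Riemannian metric $g_R$ on $M$, with norm $|\cdot|$. Let $H=H_1(M,\mathbb R)$ carry the stable norm $\|\cdot\|$, and put $b=\dim H$. Integrating $b$ closed one-forms gives a smooth map $\Psi:\overline M\to H$ with $\Psi(x+k)=\Psi(x)+k$ for every deck transformation $k$. We write $y-x=\Psi(y)-\Psi(x)$.

Let $L$ be Lorentzian length and $d$ the time separation of $\overline M$. Causal curves are always future pointing. A *maximizer* is a causal geodesic whose length is the time separation of its endpoints.

The *stable time cone* $\mathfrak T\subset H$ is the closed convex cone generated by the classes of causal loops. The *stable time separation* $\mathfrak l:\mathfrak T\to[0,\infty)$ is the large scale limit of $d$; see Section 2. Put
$$\delta(h)=\operatorname{dist}(h,H\setminus\mathfrak T),\qquad \mathfrak T_\varepsilon=\{h\in\mathfrak T:\delta(h)\ge\varepsilon\|h\|\},\qquad \kappa(h)=\frac{\mathfrak l(h)}{\delta(h)}\quad(h\in\mathfrak T^\circ).$$
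Throughout, $0<\varepsilon\le1$. The letters $c,C$ denote positive constants that depend only on $(M,g,g_R,\Psi)$ and may change from line to line.

### Previous results

For conformally flat tori, Suhr proved that $d$ is Lipschitz on $\{y-x\in\mathfrak T_\varepsilon\}$ [S0]. For class A he proved a coarse Lipschitz estimate [S1], and the existence of one maximal ergodic measure supported in the timelike vectors [S2]. On two-tori, Jin and Cui obtained Lipschitz, locally semiconcave Busemann functions [JC].

The result we improve is [S3, Theorem 4.3]: *in class A$_1$, for every $\varepsilon$ there are finite $K(\varepsilon)$ and $\Lambda(\varepsilon)$ such that $d$ is $\Lambda(\varepsilon)$-Lipschitz on $\{y-x\in\mathfrak T_\varepsilon,\ \|y-x\|\ge K(\varepsilon)\}$.* The proof is by contradiction and gives no bound on $\Lambda(\varepsilon)$. The same paper obtains $b$ timelike maximal ergodic measures in class A$_1$.

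The later journal article [S4] also treats multiplicity of maximal measures and Lipschitz continuity. I could consult only its abstract, which states neither hypotheses nor rates. Comparisons of hypotheses below therefore refer to [S3], and I claim no priority for qualitative statements that [S4] may contain in greater generality.

### New results

**Theorem 1.** *Let $(M,g)$ be of class A. There are constants $K,C$ with the following properties. In (a) and (b), let $h=y-x$ satisfy $\delta(h)\ge K$.*

*(a) Every maximizer $\gamma$ from $x$ to $y$ is timelike. When parametrized by proper time, it satisfies $|\dot\gamma|\le e^{C\kappa(h)}$.*

*(b) Let $\zeta:[-1,1]\to\overline M\times\overline M$ be a unit speed geodesic of the product Riemannian metric with $\zeta(0)=(x,y)$. Then $d\circ\zeta$ is $e^{C\kappa(h)}$-Lipschitz, and $s\mapsto d(\zeta(s))+e^{C\kappa(h)}s^2$ is convex.*

*(c) On the set*
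$$\Omega_\varepsilon=\{(x,y):y-x\in\mathfrak T_\varepsilon,\ \|y-x\|\ge K/\varepsilon\}$$
*we have $\kappa(y-x)\le C/\varepsilon$, and $d$ is $e^{C/\varepsilon}$-Lipschitz.*

In Minkowski space the best Lipschitz constant has order $\varepsilon^{-1/2}$. Nevertheless, the exponential rate cannot be improved, even in class A$_1$.

**Theorem 2.** *For every $n\ge4$ there are a class A$_1$ metric on the torus $T^n$ and constants $c,\varepsilon_0>0$ with the following property. If $\varepsilon<\varepsilon_0$, $R<\infty$, and $d$ is $\Lambda$-Lipschitz on $\{y-x\in\mathfrak T_\varepsilon,\ \|y-x\|\ge R\}$, then $\Lambda\ge e^{c/\varepsilon}$.*

I do not determine the optimal rate in dimensions two and three. Section 9 shows that the radius $K/\varepsilon$ has optimal order. It also shows that some manifolds carry class A metrics but no class A$_1$ metric.

**Theorem 3.** *In every class A spacetime,*
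$$\mathfrak l(h)\ge c\,\delta(h)\log\frac{e\|h\|}{\delta(h)}\qquad(h\in\mathfrak T^\circ).$$
*In particular, a linear form $\alpha$ with $\alpha\ge\mathfrak l$ on $\mathfrak T$ is positive on $\mathfrak T\setminus\{0\}$. The order of this bound near $\partial\mathfrak T$ is attained on a class A$_1$ two-torus.*

**Theorem 4.** *Let $(M,g)$ be of class A, and let $\mu$ be a maximal invariant measure with rotation class $h\in\mathfrak T^\circ$. Then*
$$\sqrt{-g(v,v)}\ge e^{-C\kappa(h)}|v|\qquad\text{for all }v\in\operatorname{supp}\mu .$$
*There are $b$ maximal ergodic measures, supported in the timelike vectors, whose rotation classes form a basis of $H$.*

Theorem 1 comes from comparing two estimates. Inserting a bounded detour into a maximizer with displacement $h$ costs at most $C\kappa(h)$ in length (Section 3). A bounded detour near a point where the unit tangent has size $E$ gains at least $c\log E-C$ (Section 4).

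## 2. Preliminaries

We use the standard facts that $d$ is continuous and that causally related points are joined by a maximizer. We also use the following results on class A spacetimes, from [S1] and [S2].

**(F1)** [S1] Any two points of $M$ are joined by a timelike curve of $g_R$-length at most $C$.

**(F2)** [S1] The cone $\mathfrak T$ has nonempty interior and contains no line. There is $K_0>0$ such that $\delta(y-x)\ge K_0$ implies $y\in I^+(x)$.

**(F3)** [S2] The function $\mathfrak l$ is positively homogeneous, superadditive and upper semicontinuous. For each $\varepsilon$, the difference $d(x,y)-\mathfrak l(y-x)$ is bounded on $\{y-x\in\mathfrak T_\varepsilon\}$.

Being concave, $\mathfrak l$ is continuous on $\mathfrak T^\circ$. Hence
$$\frac{y_m-x}{m}\to h\in\mathfrak T^\circ\quad\Longrightarrow\quad\frac{d(x,y_m)}m\to\mathfrak l(h).\tag{1}$$

A causal loop $\zeta$ in $M$ with class $k$ satisfies
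$$L(\zeta)\le\mathfrak l(k).\tag{2}$$
To see this, let $x$ lift its base point and choose an integer class $k_0$ with $\delta(k_0)\ge K_0$. By (F2), $d(x,x+m(jk+k_0))\ge mjL(\zeta)$ for all positive integers $m,j$. Then (1) gives $\mathfrak l(k+k_0/j)\ge L(\zeta)$, and we let $j\to\infty$.

Fix $h_*\in\mathfrak T^\circ$ with $\|h_*\|=1$. For $h\in\mathfrak T$, both $h-\delta(h)h_*$ and $\frac{\|h\|}{\delta(h_*)}h_*-h$ lie in $\mathfrak T$. Superadditivity gives
$$\delta(h)\,\mathfrak l(h_*)\le\mathfrak l(h)\le\|h\|\,\mathfrak l(h_*)/\delta(h_*).$$
By (2), $\mathfrak l$ is not identically zero, so $\mathfrak l(h_*)>0$. Therefore
$$c\le\kappa(h)\le C\|h\|/\delta(h)\qquad(h\in\mathfrak T^\circ).\tag{3}$$
The lower bound lets us absorb constants into $C\kappa$ and $e^{C\kappa}$.

For $h\in\mathfrak T^\circ$, concavity and homogeneity provide a linear form $\alpha_h$ with $\alpha_h\ge\mathfrak l$ on $\mathfrak T$ and $\alpha_h(h)=\mathfrak l(h)$. It is nonnegative on the ball of radius $\delta(h)$ about $h$. Thus its dual norm satisfies
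$$\|\alpha_h\|\le\kappa(h).\tag{4}$$

## 3. Cutting and pasting

For $h\in\mathfrak T^\circ$ and a causal curve $\zeta$ from $p$ to $q$ in $\overline M$, define the *defect*
$$\Delta_h(\zeta)=\alpha_h(q-p)-L(\zeta).$$
It is additive under concatenation.

**Lemma 5.** *Every causal curve $\zeta$ satisfies $\Delta_h(\zeta)\ge-C\kappa(h)$. Every subarc $\zeta'$ of $\zeta$ satisfies $\Delta_h(\zeta')\le\Delta_h(\zeta)+C\kappa(h)$.*

*Proof.* Close the projection of $\zeta$ using (F1). The resulting loop has a class $k$ with $\|k-(q-p)\|\le C$. By (2) and (4),
$$L(\zeta)\le\mathfrak l(k)\le\alpha_h(k)\le\alpha_h(q-p)+C\kappa(h).$$
For the second assertion, apply the first to the arcs complementary to $\zeta'$. ∎

The next lemma makes (F3) quantitative. The method of cutting a curve into boundedly many arcs goes back to Burago [B], and Suhr brought it to this setting [S1, S2]. We use it through the following theorem.

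**Theorem** (Stromquist–Woodall [SW]). *Given $N$ non-atomic Borel probability measures on $[0,1]$ and $\lambda\in[0,1]$, there is a union of at most $N$ intervals that has measure $\lambda$ for each of them.*

Let $f_1,\dots,f_{N-1}$ be continuous real functions on $[0,1]$. Apply the theorem to $ds$ and to the normalizations of $(A+f_i)\,ds$, with $A$ large. This gives a union $J$ of at most $N$ intervals with $\int_Jf_i=\lambda\int_0^1f_i$ for all $i$.

**Lemma 6.** *If $h=y-x\in\mathfrak T^\circ$, then $|d(x,y)-\mathfrak l(h)|\le C\kappa(h)$.*

*Proof.* The upper bound for $d$ follows from Lemma 5. We prove that $d(x,y)\ge\mathfrak l(h)-K_1\kappa(h)$, with a constant $K_1$ chosen below. This is trivial if $\delta(h)\le K_1$. Otherwise put
$$h'=(1-K_1/\delta(h))\,h\in\mathfrak T^\circ .$$

Choose $y_m$ with $(y_m-x)/m\to h'$. For large $m$ there is a maximizer $\gamma_m:[0,1]\to\overline M$ from $x$ to $y_m$. Apply the preceding observation, with $\lambda=1/m$, to the Lorentzian speed of $\gamma_m$ and the $b$ components of $(\Psi\circ\gamma_m)'$. We obtain at most $b+2$ subarcs with total displacement $(y_m-x)/m$ and total length $d(x,y_m)/m$.

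Project these arcs to $M$. Starting at the projection of $x$, join them one after another by curves from (F1), and lift the result from $x$. This gives a causal curve from $x$ to a point $p_m$, of length at least $d(x,y_m)/m$. For large $m$ we have $\|(p_m-x)-h'\|\le C_1$, where $C_1$ is independent of $h$ and $K_1$.

Set $K_1=K_0+C_1$. Since $\delta(h-h')=K_1$ and $\delta$ is $1$-Lipschitz, we get $\delta(y-p_m)\ge K_0$. Hence $y\in I^+(p_m)$, and $d(x,y)\ge d(x,y_m)/m$. By (1),
$$d(x,y)\ge\mathfrak l(h')=\mathfrak l(h)-K_1\kappa(h).\qquad∎$$

## 4. A logarithmic gain of length

Pushing an imprisoned null geodesic along a timelike vector field is a classical way to produce timelike curves; see Hawking and Ellis [HE, Lemma 8.5.5] and Minguzzi [M]. We need a version that estimates the length produced. It uses only the compactness and time orientation of $M$.

**Lemma 7.** *Let $\gamma:[0,S]\to\overline M$ be a nonconstant, affinely parametrized causal geodesic. There is a timelike curve $\sigma:[0,S]\to\overline M$ with $\operatorname{dist}(\sigma(s),\gamma(s))\le1$ for all $s$ and*
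$$L(\sigma)\ge c\log\bigl(1+S|\dot\gamma(0)|\bigr).$$
*The same statement holds with $\dot\gamma(S)$ in place of $\dot\gamma(0)$.*

*Proof.* Choose a smooth future timelike vector field $X$ on $M$, scaled so that $-g(X,v)\ge|v|$ for all future causal $v$. Let $\varphi_r$ be the flow of its lift. Put
$$E(s)=-g(X,\dot\gamma(s))\ge|\dot\gamma(s)|.$$
The geodesic equation gives
$$\dot E=-\tfrac12(\mathcal L_Xg)(\dot\gamma,\dot\gamma).\tag{5}$$
So $|\dot E|\le AE^2$, where $A\ge1$ is independent of $\gamma$. In other words, $1/E$ is $A$-Lipschitz. With $w(s)=s+1/E(0)$ we therefore have $1/E\le Aw$.

For small $\eta>0$ define
$$f=-\frac{\eta}{wE},\qquad\sigma(s)=\varphi_{f(s)}(\gamma(s)).$$
Then
$$|f|\le A\eta,\qquad|f|E=\frac\eta w,\qquad|\dot f|\le\frac{2A\eta}{w},\qquad\frac{d}{ds}(fE)=\frac\eta{w^2}.\tag{6}$$
We have $\dot\sigma=d\varphi_f(\dot\gamma+\dot fX)$. By compactness, $\varphi_r^*g=g+r\mathcal L_Xg+O(r^2)$ uniformly for $|r|\le1$. Using (5), and then (6) together with $g(\dot\gamma,\dot\gamma)\le0$, we obtain
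$$\begin{aligned}
g(\dot\sigma,\dot\sigma)&=g(\dot\gamma,\dot\gamma)-2f\dot E-2\dot fE+O\bigl(f^2E^2+|f\dot f|E+\dot f^2\bigr)\\
&\le\frac{-2\eta+C\eta^2}{w^2}.
\end{aligned}$$
Hence there is $\eta_0>0$, independent of $\gamma$, such that for $0<\eta\le\eta_0$ we have $g(\dot\sigma,\dot\sigma)\le-\eta/w^2$ and $\operatorname{dist}(\sigma(s),\gamma(s))\le1$.

The vector $\dot\sigma(s)$ depends continuously on $\eta\in[0,\eta_0]$. It is always nonzero and causal, and it equals $\dot\gamma(s)$ at $\eta=0$. So it is future pointing. Taking $\eta=\eta_0$ gives
$$L(\sigma)\ge\sqrt{\eta_0}\int_0^S\frac{ds}{w}=\sqrt{\eta_0}\,\log(1+SE(0)).$$
This proves the first statement. Reversing the time orientation proves the second. ∎

**Lemma 8.** *Let $h\in\mathfrak T^\circ$ and $B\ge0$. Let $\gamma:[0,1]\to\overline M$ be an affinely parametrized causal geodesic with $L(\gamma)\le1$ and $\Delta_h(\gamma)\le B$. Then $|\dot\gamma|\le e^{C(\kappa(h)+B)}$ on $[0,1]$.*

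*Proof.* Fix $s\in[0,1]$. Let $[s_1,s_2]$ be the longer of $[0,s]$ and $[s,1]$, and let $\gamma_1=\gamma|_{[s_1,s_2]}$. Apply Lemma 7 to $\gamma_1$ at the endpoint $s$. The endpoints of the resulting curve $\sigma$ are within distance $1$ of those of $\gamma_1$. By Lemma 5 and (4),
$$\begin{aligned}
c\log\bigl(1+\tfrac12|\dot\gamma(s)|\bigr)\le L(\sigma)&\le\alpha_h(\gamma(s_2)-\gamma(s_1))+C\kappa(h)\\
&=\Delta_h(\gamma_1)+L(\gamma_1)+C\kappa(h)\\
&\le B+1+C'\kappa(h).
\end{aligned}$$
The claim follows from (3). ∎

## 5. Proof of Theorem 1

**(a)** By Lemma 6, $d(x,y)\ge(\delta(h)-C)\kappa(h)$. By (3), there is $K'$ such that $\delta(h)\ge K'$ implies $d(x,y)\ge1$. A maximizer $\gamma$ from $x$ to $y$ is then timelike, and
$$\Delta_h(\gamma)=\mathfrak l(h)-d(x,y)\le C\kappa(h).$$
Every point of $\gamma$ lies on a subarc of Lorentzian length exactly $1$. By Lemma 5, this subarc has defect at most $C\kappa(h)$. Proper time parametrizes it affinely on an interval of length $1$, so Lemma 8 gives (a).

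**(b)** We use lower support functions, as do Eschenburg [E], Galloway–Horta [GH] and [S3].

Let $\exp$ be the exponential map of $g$. By compactness there is $r_0>0$ such that
$$Q(p,p')=-g(\exp_p^{-1}p',\exp_p^{-1}p'),$$
defined with the local inverse near the zero vector, is smooth on $\{\operatorname{dist}(p,p')<2r_0\}$ with uniformly bounded first and second derivatives. Shrink $r_0$ so that every geodesic of $g_R$-length at most $r_0$ is given by this local inverse. Shrink it also so that every causal curve with $L\ge1$ has $g_R$-length greater than $2r_0$.

Suppose $\delta(h)\ge K'$. Let $\gamma$ be a maximizer from $x$ to $y$, and let $V=e^{C\kappa(h)}$ be the bound from (a). Let $p$ and $q$ be the points of $\gamma$ at $g_R$-arclength $r_0$ from $x$ and from $y$, respectively. For $(x',y')$ near $(x,y)$ put
$$u(x',y')=\sqrt{Q(p,x')}+d(p,q)+\sqrt{Q(q,y')}.$$
The reverse triangle inequality gives $u\le d$ near $(x,y)$, with equality at $(x,y)$. At that point both square roots are at least $r_0/V$. Hence, at $(x,y)$,
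$$|du|\le CV,\qquad|\operatorname{Hess}u|\le CV^3.\tag{7}$$

Let $C_0$ be a Lipschitz constant of $(x,y)\mapsto y-x$, and set $K=2\max(K',C_0)$. Suppose now that $\delta(h)\ge K$. The displacement $h'$ of any pair on $\zeta$ satisfies $\|h'-h\|\le\delta(h)/2$. Thus $\delta(h')\ge\delta(h)/2\ge K'$ and $\frac32h-h'\in\mathfrak T$. It follows that $\kappa(h')\le3\kappa(h)$.

By (7), the continuous function $\phi=d\circ\zeta$ therefore has a smooth lower support function at every point. Its first two derivatives at the contact point are bounded in absolute value by $W=e^{C\kappa(h)}$.

The lower right Dini derivatives of $\phi(s)$ and of $\phi(-s)$ are then everywhere at least $-W$, so $\phi$ is $W$-Lipschitz. Also, $\phi(s)+Ws^2$ has at every point a lower support function with positive second derivative. So its difference with an affine function never has an interior local maximum, and it is convex.

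**(c)** On $\Omega_\varepsilon$ we have $\delta\ge K$, and $\kappa\le C/\varepsilon$ by (3). Take $(x,y),(x',y')\in\Omega_\varepsilon$ at distance $D$, with displacements $h,h'$. If $D\le1$, apply (b) to a shortest geodesic between them.

Suppose $D>1$. We have $\mathfrak l(h')-\mathfrak l(h)\le\alpha_h(h'-h)$, and likewise with $h$ and $h'$ exchanged. By (4) and Lemma 6,
$$|d(x,y)-d(x',y')|\le\frac C\varepsilon\bigl(\|h-h'\|+1\bigr)\le\frac{C'}\varepsilon D.\qquad∎$$

## 6. Proof of Theorem 2

The example has a horizon at $z=0$. A long timelike curve starting on it is forced up to $z=\pi$. A curve starting at distance $a$ below it can descend to $z=-\pi+a$ in coordinate time $O(\log(1/a))$. It thereby saves almost a full period in $z$. The rest of the metric is arranged so that one period in $z$ is worth a length of order $1/\varepsilon$.

### The metric

Use coordinates $(t,z,\xi)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ and the lattice $\mathbb Z\times2\pi\mathbb Z\times(100\mathbb Z)^{n-2}$. Take $g_R$ Euclidean and $\Psi=\mathrm{id}$. Let $r(\xi)$ be the distance from $\xi$ to $(100\mathbb Z)^{n-2}$.

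Choose smooth functions $\chi,\psi\ge0$ on $[0,\infty)$ with $\chi+\psi\le1$ such that

- $\chi=1$ on $[0,10]$ and $\chi=0$ on $[20,\infty)$;
- $\psi=1$ on $[20,30]$ and $\psi=0$ on $[0,10]\cup[40,\infty)$.

Define
$$g=F\,dt^2-2\,dt\,dz+|d\xi|^2,\qquad F=\chi(r)\sin z+\psi(r).$$
This is a smooth periodic Lorentzian metric with $|F|\le1$. We orient time by $\partial_t+\partial_z$.

The causal cones of $g$ lie inside those of the flat metric $-(dt+dz)^2+dz^2+|d\xi|^2$, so $(\mathbb R^n,g)$ is globally hyperbolic. The field $\partial_t+2\pi\partial_z$ is timelike, and its flow on the torus is $1$-periodic. Hence the torus is of class A$_1$.

Since $\partial_z$ is future null and $dt=-g(\partial_z,\cdot)$, every timelike curve can be parametrized by $t$. Its Lorentzian speed $\nu>0$ then satisfies
$$\nu^2=2z'-F-|\xi'|^2.\tag{8}$$
In particular, $z'>0$ wherever $F\ge0$. This includes all points with $\sin z\ge0$. So the curve cannot cross a level $z\in2\pi\mathbb Z$ downwards, and $z$ never decreases by more than $2\pi$ along a subarc.

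### Step 1: a lower bound for $\mathfrak l$

On the hyperplane $\xi_2=50$ we have $F=0$; this is where $n\ge4$ is used. Let $e_1$ be the first basis vector of $\mathbb R^{n-2}$. Long causal straight segments in this hyperplane, closed up by (F1), show that
$$(t,z,we_1)\in\mathfrak T\qquad\text{whenever }t,z\ge0\text{ and }2tz\ge w^2.\tag{9}$$
Similarly $(1,1,0)\in\mathfrak T^\circ$, because all nearby constant vectors are timelike everywhere.

The $t$-circle at $z=-\pi/2$, $\xi=0$ is timelike and has length $1$. By (2), $\mathfrak l(1,0,0)\ge1$. Superadditivity and (9) give
$$\mathfrak l(t,z,we_1)\ge t-\frac{w^2}{2z}\qquad(z>0,\ 2tz\ge w^2).\tag{10}$$

### Step 2: an upper bound for $\mathfrak l$

For $P\ge120$ put $\lambda_P=t-P\xi_1+(\frac12P^2+1)z$. We claim that
$$\mathfrak l\le\lambda_P\quad\text{on }\mathfrak T^\circ.\tag{11}$$
By (1), it suffices to show that a timelike curve with both endpoints in $\{r\ge30\}$ has length at most the increment of $\lambda_P$ along it.

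Call a component of the parameter set $\{r<30\}$ a *visit* if $r<20$ somewhere on it. There are finitely many visits.

Outside the visits we have $F\ge0$. Put $\beta=1-P\xi_1'+\frac12P^2z'$. By (8),
$$0<\nu^2\le2z'-(\xi_1')^2=2z'\beta-(\xi_1'-Pz')^2.$$
So $z'$ and $\beta$ are positive, and $\nu\le\sqrt{2z'\beta}\le\beta+z'=\lambda_P'$.

Now consider a visit, and write $[\,\cdot\,]$ for increments along it. The coordinate $\xi$ stays in one ball of radius $30$, so $|[\xi_1]|\le60$. From the start of the visit until $r$ first equals $20$, we have $F=1$ and therefore $z'\ge\frac12(1+|\xi'|^2)\ge|\xi'|$. So $z$ increases by at least $10$ on this part. Over the whole visit, $[z]\ge10-2\pi\ge1$. As $P\ge120$, it follows that $\frac12P^2[z]\ge P[\xi_1]$.

Finally, (8) gives $\nu\le\sqrt{1+2z'}\le1+z'$. The length of the visit is therefore at most $[t]+[z]\le[\lambda_P]$. This proves (11).

### Step 3: curves starting on the horizon

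Let $o$ be the origin, and let $y\in I^+(o)$ have $z(y)>\pi$. We claim that there is $\xi$ with $|\xi|\le7$ such that
$$d(o,y)\le7+d\bigl((0,\pi,\xi),y\bigr).\tag{12}$$

Along a maximizer from $o$ to $y$, the coordinate $z$ increases strictly until it first reaches $\pi$, at a point $q$. As long as $|\xi|\le10$ and $0<z<\pi$, equation (8) gives
$$\nu^2+|\xi'|^2=2z'-\sin z\le\frac{(z')^2}{\sin z}.$$
Both $\int\nu\,dt$ and $\int|\xi'|\,dt$ are therefore bounded on this part by
$$\int_0^\pi\frac{dz}{\sqrt{\sin z}}\le2\int_0^{\pi/2}\frac{dz}{\sqrt{2z/\pi}}=2\pi<7.$$
Hence $|\xi|$ does not reach $10$ before $q$. So $q=(t_q,\pi,\xi)$ with $t_q>0$ and $|\xi|\le7$, and the length up to $q$ is at most $7$. The line $t\mapsto(t,\pi,\xi)$ is future null, so $q\in J^+((0,\pi,\xi))$. This gives (12).

### Step 4: curves starting below the horizon

Let $0<a<\pi/2$ and $s=7+4\log\cot(a/2)$. Then
$$(s,-\pi+a,\xi)\in J^+\bigl((0,-a,0)\bigr)\qquad\text{for all }|\xi|\le7.\tag{13}$$
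Indeed, follow the null curve $z'=\frac12\sin z$, $\xi'=0$, from $z=-a$ down to $z=-\pi/2$. This takes time $2\log\cot(a/2)$. At $z=-\pi/2$ we have $F=-1$, so we can move causally from $0$ to $\xi$ in time $7$ with $z$ fixed. Then follow $z'=\frac12\sin z$ down to $z=-\pi+a$, which again takes time $2\log\cot(a/2)$.

### Step 5: conclusion

Let $0<\theta\le120^{-2}$ and $s=\pi/(4\theta)$. Define $a$ by the relation in Step 4. Put
$$k=(-s,2\pi,0),\qquad h_0=(1,\theta,\sqrt\theta\,e_1),\qquad h_1=h_0+\frac\theta{2\pi}k=\bigl(\tfrac78,2\theta,\sqrt\theta\,e_1\bigr).$$
Translation by $k$ is an isometry of $g$, because $F$ does not depend on $t$.

For every $h$ on the segment $[h_0,h_1]$, (9) shows that $h-\frac\theta4(1,1,0)\in\mathfrak T$. Hence $\delta(h)\ge\frac\theta4\delta(1,1,0)$. So the segment lies in $\mathfrak T_{2\varepsilon}$ for $\varepsilon=c_0\theta$, where $c_0>0$ is a constant. By (11) with $P=\theta^{-1/2}$, and by (10),
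$$\mathfrak l(h_0)\le\tfrac12+\theta,\qquad\mathfrak l(h_1)\ge\tfrac58.\tag{14}$$

Suppose that $d$ is $\Lambda$-Lipschitz on $\{y-x\in\mathfrak T_\varepsilon,\ \|y-x\|\ge R\}$. For $0\le j\le m$ let $y_j=\frac{2\pi m}\theta h_0+jk$. These points lie on the segment $\frac{2\pi m}\theta[h_0,h_1]$. If $x$ ranges over a fixed bounded set and $m$ is large, then all pairs $(x,y_j)$ lie in the Lipschitz domain, and Step 3 applies to every $y_j$.

Let $\xi$ be given by (12) for $y=y_{j+1}$. We use, in order, (12) with translation by $-k$, the Lipschitz bound, (13), and the Lipschitz bound again:
$$\begin{aligned}
d(o,y_{j+1})&\le7+d\bigl((s,-\pi,\xi),y_j\bigr)\\
&\le7+\Lambda a+d\bigl((s,-\pi+a,\xi),y_j\bigr)\\
&\le7+\Lambda a+d\bigl((0,-a,0),y_j\bigr)\\
&\le7+2\Lambda a+d(o,y_j).
\end{aligned}$$
Sum over $0\le j<m$, divide by $m$, and let $m\to\infty$. By (1) and (14),
$$7+2\Lambda a\ge\frac{2\pi}\theta\bigl(\mathfrak l(h_1)-\mathfrak l(h_0)\bigr)\ge\frac{2\pi}\theta\Bigl(\frac18-\theta\Bigr)\ge9.$$
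Therefore
$$\Lambda\ge\frac1a\ge\frac12\cot\frac a2=\frac12\exp\Bigl(\frac{\pi}{16\theta}-\frac74\Bigr).$$
Since $\theta=\varepsilon/c_0$, Theorem 2 follows. ∎

## 7. Proof of Theorem 3

Let $h\in\mathfrak T^\circ$ and choose $y_m$ with $(y_m-x)/m\to h$. For large $m$, Theorem 1(a) bounds the $g_R$-length of a maximizer from $x$ to $y_m$, and gives
$$\|y_m-x\|\le Ce^{C\kappa(y_m-x)}\,d(x,y_m).$$
Since $\kappa(y_m-x)\to\kappa(h)$, (1) yields $\|h\|\le Ce^{C\kappa(h)}\mathfrak l(h)$. Divide by $\delta(h)$ and use (3) to get $e\|h\|/\delta(h)\le e^{C'\kappa(h)}$. Taking logarithms proves the inequality.

Now let $\alpha\ge\mathfrak l$ be linear. It is positive on $\mathfrak T^\circ$. Suppose that $\alpha(h_0)=0$ for some $h_0\in\partial\mathfrak T\setminus\{0\}$. The classes $h=h_0+\tau h_*$, $\tau>0$, satisfy $\tau\delta(h_*)\le\delta(h)\le\tau$. So the inequality gives $\mathfrak l(h)/\tau\to\infty$ as $\tau\to0$. This contradicts $\mathfrak l(h)\le\alpha(h)=\tau\alpha(h_*)$.

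For sharpness, take $g=\sin^2z\,dt^2-2\,dt\,dz$ on $\mathbb R^2/(\mathbb Z\times2\pi\mathbb Z)$. It is of class A$_1$, by the argument of Section 6. Both $t$ and $z$ are nondecreasing along causal curves. The $z$-circles and the $t$-circle at $z=0$ are null. Hence $\mathfrak T$ is the closed positive quadrant.

For $0<\theta<1/2$ put $q(z)=\max(\theta,|\sin z|)$. The speed of a timelike curve parametrized by $t$ satisfies
$$\sqrt{2z'-\sin^2z}\le\frac q2+\frac{2z'-\sin^2z}{2q}\le\frac\theta2+\frac{z'}{q(z)}.$$
Integrating and using (1), we obtain
$$\mathfrak l(1,\theta)\le\frac\theta2+\frac\theta{2\pi}\int_0^{2\pi}\frac{dz}{q(z)}\le C\theta\log\frac1\theta.$$
Since $\delta(1,\theta)$ is comparable to $\theta$, this matches the lower bound. ∎

**Remark.** In class A$_1$, the positivity statement of Theorem 3 is Proposition 3.4 of [S3]. The proof there passes through a bound $\mathfrak l(h_m)\ge c\operatorname{dist}(h_m,\mathbb R_+h_0)^{1/2}$ for interior classes $h_m$ approaching a given boundary ray $\mathbb R_+h_0$. The example above shows that this intermediate bound fails in general. Our proofs do not rely on it.

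## 8. Proof of Theorem 4

Let $\Phi$ be the geodesic flow of $g$, reparametrized by $g_R$-arclength, on the compact set of future causal $g_R$-unit vectors of $M$. For a finite $\Phi$-invariant measure $\mu$, put
$$\rho(\mu)=\int d\Psi(v)\,d\mu(v),\qquad\mathfrak L(\mu)=\int\sqrt{-g(v,v)}\,d\mu(v).$$
By [S2] (see also [S3, Appendix A]), the set of rotation classes $\rho(\mu)$ is exactly $\mathfrak T$, and
$$\mathfrak l(h)=\max\{\mathfrak L(\mu):\rho(\mu)=h\}.$$
A measure attaining this maximum is called *maximal*.

Let $\mu$ be maximal with $\rho(\mu)=h\in\mathfrak T^\circ$, and write $\kappa=\kappa(h)$. Let $D(v,T)$ be the defect $\Delta_h$ of a lift of the geodesic segment with initial vector $v$ and $g_R$-length $T$. Then $D$ is a continuous additive cocycle over $\Phi$, and
$$\int D(v,T)\,d\mu=T\bigl(\alpha_h(h)-\mathfrak L(\mu)\bigr)=0.$$
By Lemma 5, the Borel function $u(v)=\inf_{T\ge0}D(v,T)$ takes values in $[-C\kappa,0]$. The cocycle identity gives
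$$u(v)\le D(v,T)+u(\Phi_Tv).$$
Both sides have the same integral, so for each $T$ equality holds almost everywhere. Thus $D(v,T)\le C\kappa$ almost everywhere. By continuity, this holds for all $v\in\operatorname{supp}\mu$ and all $T\ge0$.

Fix such a $v$. By Lemma 8, every initial segment of its geodesic with $L\le1$ has $g_R$-length at most $e^{C\kappa}$. The forward geodesic has infinite $g_R$-length, so its Lorentzian length exceeds $1$. In particular it is timelike. Applying Lemma 8 to the initial segment with $L=1$ gives $|v|/\sqrt{-g(v,v)}\le e^{C\kappa}$. This is the first assertion.

Every invariant measure $\mu'$ satisfies $\mathfrak L(\mu')\le\mathfrak l(\rho(\mu'))\le\alpha_h(\rho(\mu'))$, and equality holds throughout for $\mu$. So almost every ergodic component of $\mu$ is maximal. Almost every component is also supported in $\operatorname{supp}\mu$, which consists of timelike vectors. The class $h$ is an integral of the rotation classes of these components.

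The rotation classes of maximal ergodic measures with timelike support therefore span a subspace containing every $h\in\mathfrak T^\circ$. This subspace is $H$, so we can select a basis among them. ∎

## 9. Two complements

**The radius $K/\varepsilon$ has optimal order.** Take the flat metric $-2\,dt\,dz+|d\xi|^2$ on $\mathbb R^n/(2\pi\mathbb Z)^n$, with the admissible choice $\Psi(t,z,\xi)=(t,z+\sin t,\xi)$. Let $t_m=2\pi m+\pi/2$ and $y=(t_m,z,0)$ with $|z|<\frac12$. Then $y-o=(t_m,1+z,0)$ lies in $\mathfrak T_{c/m}$ and has norm at least $m$. But $d(o,y)=\sqrt{2t_m\max(z,0)}$ is not Lipschitz in $z$. So the radius in Theorem 1(c) cannot in general be replaced by $o(1/\varepsilon)$.

**Class A is strictly larger than class A$_1$.** Suppose $M$ is of class A$_1$. A component of the parameter manifold of the loop family fibres over $M$ with compact fibres. Its fundamental group therefore maps onto a subgroup of finite index in $\pi_1(M)$. This subgroup centralizes the class of a loop of the family. That class is nontrivial, since $\overline M$ is causal.

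In the fundamental group of a closed hyperbolic manifold, centralizers of nontrivial elements are cyclic and have infinite index. So a closed hyperbolic three-manifold that fibres over the circle carries no class A$_1$ metric. It does carry class A metrics, as every mapping torus of a closed manifold does [S1]. Theorems 1, 3 and 4 apply to all of these metrics.
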